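\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\bC{\mathbb{C}}
\def\bM{\mathbb{M}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cF{\mathcal{F}}
\def\cT{\mathcal{T}}
\def\Tr{\mathrm{Tr}\,}
\def\eps{\varepsilon}
\def\<{\langle}
\def\>{\rangle}

\begin{document}
\allowdisplaybreaks

\centerline{\LARGE Error exponents of quantum list testing}
\medskip
\centerline{\LARGE and quantum decision problems}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Given many copies of one of $r$ quantum states, we wish to output a list of $L$ candidates
containing the true one. For classical distributions the optimal error exponent is the smallest
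exclusion exponent of $L+1$ hypotheses. We determine, up to a factor $4$, how much of this
survives for quantum states: the worst-case ratio of the two exponents lies between
$1/\min\{2L,r-L\}$ and $2/\min\{L,r-L\}$. In particular, the loss is bounded independently of
the number of states and of the dimension, but it grows linearly with the list size. The lower
bound extends to all finite Bayesian decision problems, whose quantum version was left open by
Park and Lee. We also prove that their classical formula holds for all quantum states only for
multiple hypothesis testing and for state exclusion.
\end{abstract}

\section{Introduction}

Error exponents give the basic operational meaning of many quantum divergences. For a finite
family of states $\rho_1,\dots,\rho_r$ on a finite-dimensional Hilbert space, two symmetric
problems have received most attention. In \emph{multiple hypothesis testing} one receives
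$\rho_i^{\otimes n}$ and must name $i$. In \emph{state exclusion} one must name an index
different from $i$. They are the cases $L=1$ and $L=r-1$ of \emph{list testing}, where one must
name $L$ indices among which $i$ occurs. Write $E_L$ for the optimal error exponent of list
testing, $e(A)$ for the exclusion exponent of a subfamily $A$, and
\begin{align}
h_L&:=\min_{|A|=L+1}e(A), \label{F-1.1}\\
R_L&:=\min_{|A|=L+1}\ \min_\tau\ \max_{i\in A}D(\tau\|\rho_i), \label{F-1.2}
\end{align}
where $\tau$ runs over states and $D$ is the relative entropy. One always has
$E_L\le h_L\le R_L$.

The exponent for two states is the Chernoff distance \cite{ACM,NS}. The identity $E_1=h_1$ is
the multiple Chernoff theorem, conjectured by Nussbaum and Szko\l a \cite{NS2} and proved by Li
\cite{Li}; see \cite{CL} for one-shot refinements. State exclusion was studied by Mishra,
Nussbaum and Wilde \cite{MNW}, who found the classical exponent and the lower bound given by the
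largest pairwise Chernoff distance. The upper bound by the relative entropy radius is due to Ji,
Mishra, Mosonyi and Wilde \cite{JMMW}. Zero-error lists for pure states were considered in
\cite{DGL}.

Recently Park and Lee \cite{PL} proved that $E_L=h_L$ for classical distributions. More
generally, they showed that the regret exponent of any finite Bayesian decision problem is the
smallest exclusion exponent of a set of hypotheses having no common optimal action. They left
the quantum case as an open direction. Their proof selects an action at each sample point, and
this has no quantum counterpart, since the measurements that exclude within different
subfamilies are incompatible. One can run these measurements on separate copies, but that gives
only $E_L\ge h_L/(r-L)$, which deteriorates as hypotheses are added. It is also known from the
work of Mosonyi, Szil\'agyi and Weiner \cite{MSW} that reductions to pairs can fail for
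composite quantum hypotheses. The aim of this paper is to decide when the classical reduction
holds for quantum states and to find the size of its failure.

Section 2 contains the definitions. In Section 3 we show how to assemble a single measurement
from tests that work only near given states. The resulting bound on the exponent involves
\emph{pairs} of states (Theorem \ref{T-3.4}). It yields in particular a lower bound for state
exclusion by a two-center relative entropy radius (Corollary \ref{C-3.5}).

In Section 4 we prove a Stein lemma for many alternatives: if the relative entropy balls of
radius $a$ around them overlap at most $L$ times, then all the distant alternatives can be
rejected simultaneously at rate $a/L$ (Theorem \ref{T-4.3}). The test is obtained from a
plurisubharmonic function on matrices. In Section 5 these results are combined to give
$E_{2L}\ge R_L/L$ and (Corollary \ref{C-5.3})
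\begin{align}\label{F-1.3}
{h_L\over\min\{2L,r-L\}}\le E_L\le h_L,
\end{align}
together with the version for general decision problems (Theorem \ref{T-5.2}).

In Section 6 we show that \eqref{F-1.3} has the right order for all $L$ and $r$ (Theorem
\ref{T-6.2}):
\begin{align}\label{F-1.4}
{1\over\min\{2L,r-L\}}\le\inf_{\rho_1,\dots,\rho_r}{E_L\over h_L}\le{2\over\min\{L,r-L\}}.
\end{align}
In Section 7 we classify the decision problems for which there is never any loss (Theorem
\ref{T-7.3}). Among list problems these are exactly $L=1$ and $L=r-1$. We do not determine the
exclusion exponent itself; this and other remaining questions are collected in Section 8.

\section{Definition and basic properties}

Let $\cH=\bC^d$, let $\bM_d$ be the algebra of operators on $\cH$, and put $[r]:=\{1,\dots,r\}$.
A \emph{test} is an operator $T$ with $0\le T\le I$. The Schatten norms are denoted by
$\|\cdot\|_p$ and the operator norm by $\|\cdot\|$. For states $\tau,\rho,\sigma$ let
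$$
D(\tau\|\rho):=\Tr\tau(\log\tau-\log\rho),\qquad
C(\rho,\sigma):=-\log\inf_{0<s<1}\Tr\rho^s\sigma^{1-s},
$$
with $D(\tau\|\rho)=+\infty$ unless the support of $\tau$ is contained in that of $\rho$. The
function $D$ is jointly lower semicontinuous. Stein's lemma and its strong converse \cite{HP,ON}
say that, for each $\kappa\in(0,1)$,
\begin{align}\label{F-2.1}
\lim_{n\to\infty}-{1\over n}\log\min\{\Tr\rho^{\otimes n}T:
T\mbox{ a test},\ \Tr\tau^{\otimes n}T\ge1-\kappa\}=D(\tau\|\rho).
\end{align}

A \emph{complex} on $[r]$ is a family $\Delta$ of subsets of $[r]$ that contains all singletons
and is closed under taking subsets. Sets in $\Delta$ are called \emph{compatible}, and the
others \emph{incompatible}. List testing corresponds to $\Delta_L:=\{S:|S|\le L\}$.

\begin{definition}\label{D-2.1}\rm
For states $\rho_1,\dots,\rho_r$ on $\cH$ and a complex $\Delta$ define
$$
P_n(\Delta):=\min_M\sum_{S\in\Delta}\sum_{i\notin S}\Tr\rho_i^{\otimes n}M_S,\qquad
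E(\Delta):=\liminf_{n\to\infty}-{1\over n}\log P_n(\Delta)\in[0,+\infty],
$$
where $M=(M_S)_{S\in\Delta}$ runs over POVMs on $\cH^{\otimes n}$. For $A\subset[r]$ with
$|A|\ge2$, the \emph{exclusion exponent} $e(A)$ is this exponent for the family
$(\rho_i)_{i\in A}$ and the complex of proper subsets of $A$. Put
$R(A):=\min_\tau\max_{i\in A}D(\tau\|\rho_i)$ and $R(\emptyset):=0$. When $[r]\notin\Delta$,
define
$$
h(\Delta):=\min_{A\notin\Delta}e(A),\qquad R(\Delta):=\min_{A\notin\Delta}R(A),
$$
$$
L(\Delta):=\max_{S\in\Delta}|S|,\qquad\ell(\Delta):=\min_{A\notin\Delta}|A|.
$$
\end{definition}

If $[r]\in\Delta$ then $E(\Delta)=+\infty$. Whenever $h(\Delta)$ appears, we assume that
$[r]\notin\Delta$. Both $e(A)$ and $R(A)$ increase with $A$, so the minima defining $h(\Delta)$
and $R(\Delta)$ may be taken over minimal incompatible sets. Thus $E_L$, $h_L$ and $R_L$ are the
values for $\Delta_L$. The Chernoff bound \cite{ACM,NS} and Li's theorem \cite{Li} state that
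\begin{align}\label{F-2.2}
e(\{i,j\})=C(\rho_i,\rho_j),\qquad E_1=\min_{i\ne j}C(\rho_i,\rho_j).
\end{align}

\begin{remark}\label{R-2.2}\rm
Consider a decision problem with hypotheses $[r]$, a strictly positive prior, finitely many
actions and a real loss function. Call $S$ compatible if some action minimizes the loss for all
$i\in S$ at once. An action determines the set on which it is optimal, and a compatible set
determines an action that is optimal on it. Hence the optimal Bayes regret lies between two
positive constant multiples of $P_n(\Delta)$, and its exponent is $E(\Delta)$. The theorem of
\cite{PL} is the identity $E(\Delta)=h(\Delta)$ for classical hypotheses.
\end{remark}

The second inequality below is from \cite{JMMW}; we include the short argument.

\begin{lemma}\label{L-2.3}
$E(\Delta)\le h(\Delta)\le R(\Delta)$.
\end{lemma}

\begin{proof}
Let $A\notin\Delta$. A compatible set omits some element of $A$, which we may declare excluded.
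Hence $E(\Delta)\le e(A)$. Next let $(N_i)_{i\in A}$ be an exclusion measurement on $n$ copies
and $\tau$ a state. Some $i\in A$ satisfies $\Tr\tau^{\otimes n}N_i\ge1/r$. By \eqref{F-2.1} the
error is at least $\exp(-n\max_{i\in A}D(\tau\|\rho_i)-o(n))$, so $e(A)\le R(A)$.
\end{proof}

We use the conventions $1/0=+\infty$ and $1/(+\infty)=0$.

\begin{lemma}\label{L-2.4}
Let $\Delta'$ be another complex on $[r]$ whose sets have at most $L'$ elements, where
$L'\ge\ell(\Delta)$. Then
$$
{1\over E(\Delta)}\le{1\over E(\Delta')}+{L'-\ell(\Delta)+1\over h(\Delta)}.
$$
\end{lemma}

\begin{proof}
We may take $0<b<E(\Delta')$ and $0<c<h(\Delta)$. Put $t:=L'-\ell(\Delta)+1$ and
$u:=(1/b+t/c)^{-1}$. Reserve one block of $\lfloor nu/b\rfloor$ copies and $t$ blocks of
$\lfloor nu/c\rfloor$ copies. On the first block use an optimal measurement for $\Delta'$ to get
a list $A$. As long as $A\notin\Delta$, apply an optimal exclusion measurement for $A$ to a new
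block and delete the excluded index. After at most $t$ deletions the list is in $\Delta$. Each
step loses the true index with probability $O(e^{-nu})$. Hence $E(\Delta)\ge u$.
\end{proof}

\section{A two-point principle}

We first record two standard facts on permutation-invariant operators. The first is the
postselection inequality of \cite{CKR}. Both are proved in Appendix A. Let $dU$ be the uniform
probability measure on $\{U\in\bM_d:\|U\|_2=1\}$, let $d\tau$ be its image under $U\mapsto UU^*$,
and put
$$
\omega_n:=\int\tau^{\otimes n}\,d\tau,\qquad d_n:={n+d^2-1\choose n}\le(n+1)^{d^2}.
$$

\begin{lemma}\label{L-3.1}
\begin{itemize}
\item[(1)] The operator $\omega_n$ is invertible and commutes with all permutation-invariant
operators on $\cH^{\otimes n}$. If $Y\ge0$ is permutation-invariant, then
$Y\le d_n(\Tr Y)\,\omega_n$.
\item[(2)] Every homogeneous holomorphic polynomial $f$ of degree $n$ on $\bM_d$ has the form
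$f(Z)=\Tr XZ^{\otimes n}$ with $X$ permutation-invariant. For every state $\sigma$,
$$
\|X\|\le d_n\max_{\|Z\|_1\le1}|f(Z)|,\qquad
\Tr\sigma^{\otimes n}X^*X\le d_n\max_{\|U\|_2=1}|f(\sigma^{1/2}U)|^2.
$$
\end{itemize}
\end{lemma}

For a state $\tau$ and $J\subset[r]$, let $s(\tau\|J)$ be the supremum of all $b\ge0$ with the
following property: for every $\kappa>0$ there are arbitrarily large $k$ and tests $Q$ on
$\cH^{\otimes k}$ such that
$$
\Tr\tau^{\otimes k}Q\ge1-\kappa,\qquad\Tr\rho_i^{\otimes k}Q\le e^{-kb}\quad(i\in J).
$$
This quantity decreases as $J$ grows. By \eqref{F-2.1}, $s(\tau\|\{i\})\ge D(\tau\|\rho_i)$.

\begin{lemma}\label{L-3.2}
If $0<b<s(\tau\|J)$, there are an open neighborhood $O$ of $\tau$ in the state space, a constant
$c>0$ and permutation-invariant tests $T_n$ on $\cH^{\otimes n}$ such that, for all large $n$,
$$
\Tr\tau'^{\otimes n}(I-T_n)\le e^{-cn}\quad(\tau'\in O),\qquad
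\Tr\rho_i^{\otimes n}T_n\le e^{-bn}\quad(i\in J).
$$
\end{lemma}

\begin{proof}
Take $b<b'<s(\tau\|J)$ and $\kappa>0$ with $(1-2\kappa)b'>b$. Choose $k$ and $Q$ such that
$$
(1-2\kappa)b'-{\log2\over k}>b,\qquad\Tr\tau^{\otimes k}Q>1-\kappa,\qquad
\Tr\rho_i^{\otimes k}Q\le e^{-kb'}\quad(i\in J).
$$
Let $O:=\{\tau':\Tr\tau'^{\otimes k}Q>1-\kappa\}$. Apply $Q$ to $m=\lfloor n/k\rfloor$ blocks,
and accept if at least $(1-2\kappa)m$ of them accept. For $\tau'\in O$ the rejection probability
is at most $e^{-2\kappa^2m}$ by Hoeffding's inequality. For $\rho_i$ the acceptance probability
is at most $2^me^{-(1-2\kappa)mkb'}$. Averaging this test over permutations gives $T_n$.
\end{proof}

The next lemma turns an approximate resolution of the identity into an exact one. The defect is
not added to the error probability. Instead, the outcomes are labeled by pairs.

\begin{lemma}\label{L-3.3}
Let $(N_j)_{j=1}^p$ be a POVM on a finite-dimensional space, and let $T_{jl}$ $(1\le j,l\le p)$
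be tests such that
$$
\|(I-T_{jl})N_j\|\le\eps:={1\over8p^2}\qquad\mbox{for all $j,l$}.
$$
Then there is a POVM $(M_{jl})_{j,l=1}^p$ with $M_{jl}\le2(T_{jl}+T_{lj})$.
\end{lemma}

\begin{proof}
Put $K_{jl}:=T_{jl}N_j$. For a Hermitian $W$ define
\begin{align*}
M_{jl}(W)&:={1\over2}\bigl(K_{jl}WK_{lj}^*+K_{lj}WK_{jl}^*\bigr)
+{1\over2p}\bigl(K_{jl}K_{jl}^*+K_{lj}K_{lj}^*\bigr) \\
&\qquad+\delta_{jl}T_{jj}(N_j-N_j^2)T_{jj}.
\end{align*}
If $\|W\|\le1/p$, the Schwarz inequality shows that the first term lies between the second term
and its negative. Since $K_{jl}K_{jl}^*\le T_{jl}^2\le T_{jl}$, it follows that
$0\le M_{jl}(W)\le2(T_{jl}+T_{lj})$.

If every $T_{jl}$ is replaced by $I$, the sum of the $M_{jl}(W)$ becomes $I+W$. In general we
have $\|K_{jl}-N_j\|\le\eps$ and $\|(I-T_{jj})(N_j-N_j^2)\|\le\eps$. Therefore
$$
\sum_{j,l}M_{jl}(W)=I+W+F_0+\cF(W),
$$
where $F_0$ is Hermitian, $\cF$ is a linear map on Hermitian operators, and
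$$
\|F_0\|\le4p\eps={1\over2p},\qquad\|\cF(W)\|\le2p^2\eps\|W\|={\|W\|\over4}.
$$
The operator $W:=-(\mathrm{id}+\cF)^{-1}(F_0)$ satisfies $\|W\|\le1/p$ and makes the sum equal
to $I$.
\end{proof}

\begin{thm}\label{T-3.4}
For every complex $\Delta$,
$$
E(\Delta)\ge\inf_{\tau,\tau'}\ \max_{S\in\Delta}\ \min\{s(\tau\|S^c),s(\tau'\|S^c)\},
$$
where $S^c:=[r]\setminus S$.
\end{thm}

\begin{proof}
Let $b>0$ be smaller than the right-hand side. For each $\tau$, apply Lemma \ref{L-3.2} to every
$S\in\Delta$ with $s(\tau\|S^c)>b$, and let $O_\tau$ be the intersection of the resulting
neighborhoods. By compactness there are states $\tau_1,\dots,\tau_p$ and a Borel partition
$C_1,\dots,C_p$ of the state space with $C_j\subset O_{\tau_j}$. For each $j,l$ choose
$S_{jl}=S_{lj}\in\Delta$ such that $s(\tau_j\|S_{jl}^c)>b$ and $s(\tau_l\|S_{jl}^c)>b$. Let
$T_{jl}$ be the test on $n$ copies associated with $\tau_j$ and $S_{jl}$, and let $c>0$ be the
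smallest of the finitely many constants involved.

Define a POVM by
$$
\Omega_j:=\int_{C_j}\tau^{\otimes n}\,d\tau,\qquad N_j:=\omega_n^{-1/2}\Omega_j\omega_n^{-1/2}.
$$
The operator $Y:=(I-T_{jl})\Omega_j(I-T_{jl})$ is positive and permutation-invariant, and
$\Tr Y\le e^{-cn}$ for large $n$. By Lemma \ref{L-3.1}\,(1),
$$
\|(I-T_{jl})N_j\|^2\le\|(I-T_{jl})N_j(I-T_{jl})\|=\|\omega_n^{-1/2}Y\omega_n^{-1/2}\|
\le d_ne^{-cn}.
$$
This tends to $0$ while $p$ stays fixed, so Lemma \ref{L-3.3} applies for large $n$. Output
$S_{jl}$ on the outcome $(j,l)$. If $i\notin S_{jl}$ then
$\Tr\rho_i^{\otimes n}M_{jl}\le4e^{-bn}$. Hence $P_n(\Delta)\le4rp^2e^{-bn}$.
\end{proof}

\begin{cor}\label{C-3.5}
For every $A\subset[r]$ with $|A|\ge2$,
$$
\min_{A_1\cup A_2=A}\max\{R(A_1),R(A_2)\}\le e(A)\le R(A).
$$
\end{cor}

\begin{proof}
Theorem \ref{T-3.4} and \eqref{F-2.1} give
$$
e(A)\ge\inf_{\tau,\tau'}\max_{i\in A}\min\{D(\tau\|\rho_i),D(\tau'\|\rho_i)\}.
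$$
For given $\tau,\tau'$, split $A$ according to which of the two relative entropies is smaller.
This proves the lower bound. The upper bound was shown in Lemma \ref{L-2.3}.
\end{proof}

For three states the lower bound is $\min_{i\ne j}R(\{i,j\})$. It tends to infinity when the
states approach three distinct, pairwise non-orthogonal pure states, whereas all the pairwise
Chernoff distances remain bounded.

\section{Stein's lemma under bounded overlap}

The exponent $s(\tau\|J)$ can be smaller than $\min_{i\in J}D(\tau\|\rho_i)$, see
\cite{BBH,MSW}. Dividing the copies among the alternatives loses a factor $|J|$. In this section
we replace $|J|$ by an overlap number.

We use two results from several complex variables.
\begin{itemize}
\item[(a)] Kiselman's minimum principle \cite{Ki}: if $u(z,Z)$ is plurisubharmonic on
$\{0<\mathrm{Re}\,z<1\}\times\bC^N$ and independent of $\mathrm{Im}\,z$, then
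$Z\mapsto\inf_zu(z,Z)$ is plurisubharmonic or identically $-\infty$.
\item[(b)] The polynomial hull of a compact subset of $\bC^N$ equals its hull with respect to
plurisubharmonic functions on $\bC^N$ \cite[Theorem 4.3.4]{Ho}.
\end{itemize}
For $0\ne Z\in\bM_d$ let $\tau_Z:=(ZZ^*)^{1/2}/\|Z\|_1$. The next lemma uses an interpolation
family of weighted Schatten norms, of the kind familiar from \cite{Be}.

\begin{lemma}\label{L-4.1}
Let $\sigma$ be an invertible state and $a>0$. The function
$$
\phi_\sigma(Z):=\min_{0\le\theta\le1}
\Bigl\{\log\|\sigma^{-\theta/2}Z\|_{2/(2-\theta)}-{a\theta\over2}\Bigr\}
$$
is plurisubharmonic on $\bM_d$, is finite and continuous off $0$, and satisfies
$\phi_\sigma(tZ)=\phi_\sigma(Z)+\log|t|$ for $t\in\bC$. Moreover:
\begin{itemize}
\item[(i)] $\phi_\sigma(Z)\le\log\|Z\|_1$, with equality if $D(\tau_Z\|\sigma)\ge a$;
\item[(ii)] $\phi_\sigma(\sigma^{1/2}U)\le-a/2$ if $\|U\|_2=1$.
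\end{itemize}
\end{lemma}

\begin{proof}
Let $u(\theta,Z)$ denote the expression in braces. The exponent conjugate to $2/(2-\theta)$ is
$2/\theta$. Hence, for $z=\theta+it$ with $0<\theta<1$, duality gives
$$
u(\theta,Z)=\sup_{V,\gamma}\log\bigl|e^{-az/2}\,\Tr V\gamma^{z/2}\sigma^{-z/2}Z\bigr|,
$$
where $V$ runs over unitaries and $\gamma$ over invertible states. Indeed, $\gamma^{it/2}$ can
be absorbed into $V$, and $\sigma^{-it/2}$ does not change the norm. Thus $u(\mathrm{Re}\,z,Z)$
is an upper semicontinuous supremum of plurisubharmonic functions of $(z,Z)$, and so is
plurisubharmonic. By (a) the same holds for $\phi_\sigma$. Continuity and homogeneity are clear.

The choices $\theta=0$ and $\theta=1$ give the inequalities in (i) and (ii). For the equality in
(i), assume $\|Z\|_1=1$ and write $Z=\tau V$ with $\tau=\tau_Z$ and $V$ unitary. By H\"older's
inequality, and then Jensen's inequality in eigenbases of $\tau$ and $\sigma$,
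$$
\|\sigma^{-\theta/2}Z\|_{2/(2-\theta)}\ge\Tr\tau^{1+\theta/2}\sigma^{-\theta/2}
\ge e^{\theta D(\tau\|\sigma)/2}.
$$
If $D(\tau\|\sigma)\ge a$, this shows that $u(\theta,Z)\ge0=u(0,Z)$ for all $\theta$.
\end{proof}

We also need to raise a small acceptance probability to nearly one. This is a statement of
blowing-up type, for which see \cite{BDR}. We give a direct proof by a Carleman-type
extrapolation formula.

\begin{lemma}\label{L-4.2}
Let $\tau$ be a state, $0<\vartheta<1$, and $T$ a test on $\cH^{\otimes k}$ with
$\mu:=\Tr\tau^{\otimes k}T\ge e^{-\vartheta^2k/2}$. Then there is a projection $Q$ such that
$$
\Tr\tau^{\otimes k}(I-Q)\le4e^{-\vartheta^2k},\qquad
\Tr\sigma^{\otimes k}Q\le4e^{(3+2\pi\sqrt\lambda)\vartheta k}\,\Tr\sigma^{\otimes k}T
$$
for every state $\sigma$ and every $\lambda$ with $\tau\le\lambda\sigma$.
\end{lemma}

\begin{proof}
For a state $\gamma$ let $\|X\|_\gamma:=(\Tr\gamma^{\otimes k}X^*X)^{1/2}$. This is the $k$-fold
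tensor power of the corresponding Hilbertian seminorm on $\bM_d$, which we denote in the same
way. Put $\mathsf E(X):=(\Tr\tau X)I$ on $\bM_d$ and
$$
F(z):=(z\,\mathrm{id}+(1-z)\mathsf E)^{\otimes k}(T).
$$
Then $F$ is a polynomial in $z$, with $F(0)=\mu I$ and $F(\bar z)=F(z)^*$. The map $\mathsf E$
is an orthogonal projection for $\|\cdot\|_\tau$, and
$\|\mathsf EX\|_\sigma\le\|X\|_\tau\le\sqrt\lambda\,\|X\|_\sigma$. Hence, for $|z|=1$,
\begin{align}\label{F-4.1}
\|F(z)\|_\tau\le1,\qquad\|F(z)\|_\sigma\le(1+|1-z|\sqrt\lambda)^k\|T\|_\sigma.
\end{align}

Let $\nu$ be the uniform probability measure on the unit circle, and let
$\Gamma:=\{e^{it}:|t|\le\pi\vartheta\}$, so that $\nu(\Gamma)=\vartheta$. Let $w$ be the outer
function with $w(0)>0$ whose boundary modulus is $e^{\vartheta(1-\vartheta)}$ on $\Gamma$ and
$e^{-\vartheta^2}$ elsewhere. Then $w(0)=1$ and $w(\bar z)=\overline{w(z)}$. Since
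$\mu I=\int Fw^k\,d\nu$, the Hermitian operator
$$
Y:={1\over\mu}\int_\Gamma F(z)w(z)^k\,d\nu(z)
$$
satisfies, by \eqref{F-4.1},
$$
\|Y-I\|_\tau\le e^{-\vartheta^2k/2},\qquad
\|Y\|_\sigma\le e^{(\vartheta^2/2+\vartheta+\pi\vartheta\sqrt\lambda)k}\|T\|_\sigma.
$$
Let $Q$ be the spectral projection of $Y$ for $[1/2,+\infty)$. The assertions follow from
$I-Q\le4(Y-I)^2$, $Q\le4Y^2$ and $T^2\le T$.
\end{proof}

\begin{thm}\label{T-4.3}
Let $\rho_1,\dots,\rho_r$ be invertible states, $a>0$ and $L\ge1$. Assume that
$$
S_a(\tau):=\{i:D(\tau\|\rho_i)\le a\}
$$
has at most $L$ elements for every state $\tau$. Then $s(\tau\|S_a(\tau)^c)\ge a/L$ for every
state $\tau$.
\end{thm}

\begin{proof}
Fix $\tau$ and put $J:=S_a(\tau)^c$. With $\phi_0(Z):=\log\|Z\|_1$ define
$$
\psi:=\phi_0+{1\over L}\sum_{i\in J}(\phi_{\rho_i}-\phi_0)\quad\mbox{on $\bM_d\setminus\{0\}$},
\qquad\psi(0):=-\infty.
$$
Let $Z_0\ne0$. For $i\notin S_a(\tau_{Z_0})$, the strict inequality $D(\tau_Z\|\rho_i)>a$
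persists near $Z_0$ because $\rho_i$ is invertible. By Lemma \ref{L-4.1}\,(i) the corresponding
summand vanishes there. At most $L$ summands remain, so near $Z_0$ the function $\psi$ is a
convex combination of $\phi_0$ and the $\phi_{\rho_i}$. Therefore $\psi$ is plurisubharmonic on
$\bM_d$. All summands are non-positive, and $\|\rho_i^{1/2}U\|_1\le\|U\|_2$. Hence
\begin{align}\label{F-4.2}
\psi\le\phi_0,\qquad\psi(\tau)=0,\qquad
\psi(\rho_i^{1/2}U)\le-{a\over2L}\quad(i\in J,\ \|U\|_2=1).
\end{align}

We now pass to a homogeneous polynomial by a standard argument (cf.\ \cite{Si}). The set
$\cK:=\{\psi\le0\}$ is compact and invariant under multiplication by unimodular scalars. By (b)
it is polynomially convex. Let $0<\vartheta<1$, $\delta:=\vartheta^2/6$ and $Z_1:=e^\delta\tau$.
Suppose that $|f(Z_1)|\le\max_\cK|f|$ for all homogeneous polynomials $f$. By Cauchy's estimate,
each homogeneous part of a polynomial $g$ is bounded on $\cK$ by $\max_\cK|g|$. So
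$$
|g(tZ_1)|\le(1-t)^{-1}\max_\cK|g|,\qquad0<t<1.
$$
Applying this to the powers of $g$ shows that $tZ_1\in\cK$. This is false for $t$ near $1$,
since $\psi(Z_1)=\delta$. Thus there is a homogeneous polynomial $f$ of some degree $k\ge1$ with
$$
|f|\le e^{k\psi}\quad\mbox{on $\bM_d$},\qquad|f(\tau)|\ge e^{-\delta k}.
$$
Replacing $f$ by a power, we can make $k$ arbitrarily large.

Write $f(Z)=\Tr XZ^{\otimes k}$ as in Lemma \ref{L-3.1}\,(2), and put $T:=X^*X/d_k^2$. By that
lemma and \eqref{F-4.2}, $T$ is a test and $\Tr\rho_i^{\otimes k}T\le e^{-ka/L}$ for $i\in J$.
By the Schwarz inequality,
$$
\Tr\tau^{\otimes k}T\ge{|f(\tau)|^2\over d_k^2}\ge e^{-3\delta k}=e^{-\vartheta^2k/2}
$$
when $k$ is large. Choose $\lambda$ with $\tau\le\lambda\rho_i$ for all $i$. Lemma \ref{L-4.2}
then gives $s(\tau\|J)\ge a/L-(3+2\pi\sqrt\lambda)\vartheta$. Finally let $\vartheta\searrow0$.
\end{proof}

\section{Lower bounds for the error exponent}

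From now on the states need not be invertible. For a complex $\Delta$ let
$\Delta^{(2)}:=\{S\cup S':S,S'\in\Delta\}$, which is again a complex.

\begin{thm}\label{T-5.1}
$E(\Delta^{(2)})\ge R(\Delta)/L(\Delta)$.
\end{thm}

\begin{proof}
Let $0<a<R(\Delta)$ and $L:=L(\Delta)$. Put $\sigma_i:=(1-\eta)\rho_i+\eta I/d$, and form the
sets $S_a(\tau)$ for the states $\sigma_i$. We claim that, for all small $\eta>0$, all these sets
belong to $\Delta$. If not, there are a fixed $A\notin\Delta$, a sequence $\eta\to0$ and a
convergent sequence of states whose relative entropy with respect to each $\sigma_i$, $i\in A$,
is at most $a$. Lower semicontinuity then gives $R(A)\le a$, a contradiction.

Theorem \ref{T-4.3} therefore applies to the $\sigma_i$. Given $\tau$ and $\tau'$, the set
$S:=S_a(\tau)\cup S_a(\tau')$ belongs to $\Delta^{(2)}$, and both $s(\tau\|S^c)$ and
$s(\tau'\|S^c)$ are at least $a/L$. By Theorem \ref{T-3.4}, the exponent of $\Delta^{(2)}$ for
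the $\sigma_i$ is at least $a/L$. Since $\rho_i\le\sigma_i/(1-\eta)$, the exponent for the
$\rho_i$ is at least $a/L+\log(1-\eta)$. Let $\eta\searrow0$ and then $a\nearrow R(\Delta)$.
\end{proof}

Our main lower bound is the following.

\begin{thm}\label{T-5.2}
Let $L:=L(\Delta)$ and $\ell:=\ell(\Delta)$. For all states $\rho_1,\dots,\rho_r$,
\begin{align}\label{F-5.1}
{1\over E(\Delta)}\le{L\over R(\Delta)}+{2L-\ell+1\over h(\Delta)}.
\end{align}
Moreover,
\begin{align}\label{F-5.2}
{h(\Delta)\over\min\{3L,r\}-\ell+1}\le E(\Delta)\le h(\Delta).
\end{align}
\end{thm}

\begin{proof}
Note that $\ell\le L+1\le2L$. Lemma \ref{L-2.4} with $\Delta'=\Delta^{(2)}$ and $L'=2L$, combined
with Theorem \ref{T-5.1}, gives \eqref{F-5.1}. Since $R(\Delta)\ge h(\Delta)$, we obtain
$E(\Delta)\ge h(\Delta)/(3L-\ell+1)$. Taking for $\Delta'$ the family of all subsets of $[r]$
gives $E(\Delta)\ge h(\Delta)/(r-\ell+1)$. The upper bound is Lemma \ref{L-2.3}.
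\end{proof}

For $\Delta_L$ we have $\ell=L+1$ and $\Delta_L^{(2)}=\Delta_{2L}$. This gives

\begin{cor}\label{C-5.3}
For $1\le L<r$ and all states $\rho_1,\dots,\rho_r$,
$$
{h_L\over\min\{2L,r-L\}}\le E_L\le h_L,\qquad E_{2L}\ge{R_L\over L}.
$$
\end{cor}

There is no loss at all for distinct pure states, or more generally in the following situation.

\begin{cor}\label{C-5.4}
If the supports of any two of $\rho_1,\dots,\rho_r$ intersect only in $0$, then
$$
E(\Delta)=h(\Delta)=\min_{\{i,j\}\notin\Delta}C(\rho_i,\rho_j),
$$
where the minimum over the empty set is $+\infty$.
\end{cor}

\begin{proof}
Here $R_1=+\infty$, so $E_2=+\infty$. Use an arbitrarily small fraction of the copies to obtain
a list of at most two indices. If it is incompatible, test one against the other on the
remaining copies. By \eqref{F-2.2}, $E(\Delta)$ is at least the stated minimum, which is at least
$h(\Delta)$. Now apply Lemma \ref{L-2.3}.
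\end{proof}

\section{Sharpness}

For a unit vector $v\in\bC^2$ and $0<\eta\le1/2$ put
$$
\rho_{v,\eta}:=(1-\eta)|v\>\<v|+\eta(I-|v\>\<v|).
$$
Let $\Pi_n$ be the projection onto the symmetric subspace of $(\bC^2)^{\otimes n}$. The
obstruction to excluding $m$ such states at once is that a polynomial of degree $n$ cannot vanish
to order greater than $n/m$ at $m$ points. The next lemma is a quantitative form of this, of
Bernstein--Walsh type.

\begin{lemma}\label{L-6.1}
Let $v_1,\dots,v_m\in\bC^2$ be pairwise non-proportional unit vectors. There is a constant $c>0$,
independent of $\eta$ and $n$, such that
$$
\sum_{i=1}^m\rho_{v_i,\eta}^{\otimes n}\ge{(c\,\eta^{1/m})^n\over n+1}\,\Pi_n.
$$
\end{lemma}

\begin{proof}
The left-hand side commutes with $\Pi_n$, so it suffices to consider a symmetric vector $\xi$.
Put $f(v):=\<\xi,v^{\otimes n}\>$ and $u:=\sum_i\<\xi,\rho_{v_i,\eta}^{\otimes n}\xi\>$. Let
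$\chi_i$ be a linear form of norm one vanishing at $v_i$, and set
$$
q:=\prod_{i=1}^m\chi_i,\qquad
c_0:=\min_{\|v\|=1}\max_i\prod_{j\ne i}|\chi_j(v)|\in(0,1],\qquad t:=c_0\sqrt\eta.
$$
If $\|v\|=1$ and $|q(v)|\le t$, then $|\chi_i(v)|^2\le\eta$ for some $i$. For this $i$ we have
$\<v,\rho_{v_i,\eta}^{-1}v\>\le3$, so the Schwarz inequality gives $|f(v)|^2\le3^nu$.

The rational function $f^m/q^n$ on the projective line has poles only at the points $[v_i]$. By
the maximum principle, its modulus on $\{\|v\|=1,\ |q(v)|\ge t\}$ is largest where $|q(v)|=t$.
Since $|q|\le1$ on unit vectors and $t\le1$, we conclude that
$$
|f(v)|^2\le3^nt^{-2n/m}u\qquad\mbox{for all unit vectors $v$}.
$$
Finally, $\|\xi\|^2$ is $n+1$ times the average of $|f|^2$ over the unit sphere. The assertion
follows with $c=c_0^{2/m}/3$.
\end{proof}

\begin{thm}\label{T-6.2}
For $1\le L<r$, let $\gamma(L,r)$ be the infimum of $E_L/h_L$ over all families of $r$ states, in
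any finite dimension, with $0<h_L<+\infty$. Then
$$
{1\over\min\{2L,r-L\}}\le\gamma(L,r)\le{2\over\min\{L,r-L\}}.
$$
\end{thm}

\begin{proof}
The lower bound is Corollary \ref{C-5.3}. Put $m:=\min\{L,r-L\}$ and $r_0:=L+m$, so that
$2m\le r_0\le r$. Choose pairwise non-proportional unit vectors $v_1,\dots,v_{r_0}\in\bC^2$ with
$v_{2j-1}\perp v_{2j}$ for $1\le j\le m$. Let $\rho_i:=\rho_{v_i,\eta}$ for $i\le r_0$. For
$i>r_0$ take mutually orthogonal pure states orthogonal to $\bC^2$.

Let $|A|=L+1$. If $A\not\subset[r_0]$, then $A$ contains two orthogonal states and
$e(A)=+\infty$. Otherwise $A$ omits only $m-1$ elements of $[r_0]$, so it contains one of the $m$
pairs $\{2j-1,2j\}$. The Chernoff distance of such a pair is $-\log(2\sqrt{\eta(1-\eta)})$.
Hence
$$
h_L\ge{1\over2}\log{1\over\eta}-\log2,
$$
and $h_L\le R_L<+\infty$.

On the other hand, every list of at most $L$ indices omits at least $m$ elements of $[r_0]$. Let
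$c$ be the smallest of the constants of Lemma \ref{L-6.1} over the $m$-element subsets of
$[r_0]$. Then every POVM $(M_S)$ has error at least
$$
\sum_S{(c\,\eta^{1/m})^n\over n+1}\Tr M_S\Pi_n=(c\,\eta^{1/m})^n.
$$
Thus $E_L\le{1\over m}\log(1/\eta)-\log c$. Letting $\eta\searrow0$ gives $\gamma(L,r)\le2/m$.
\end{proof}

\begin{example}\label{E-6.3}\rm
Let $r=2m$, and call a set incompatible when it contains one of the pairs $\{2j-1,2j\}$. Every
compatible set omits at least $m$ indices. So the same qubit states give
$E(\Delta)/h(\Delta)\le2/m+o(1)$ as $\eta\searrow0$. Here all minimal incompatible sets have two
elements. Hence $L(\Delta)$ in Theorem \ref{T-5.2} cannot be replaced by any function of their
sizes.
\end{example}

\section{The case of equality}

Let $\cT$ be the family of minimal incompatible sets of $\Delta$, and let $U$ be their union.
The hypotheses outside $U$ can be added to any compatible set, so they play no role. If $\cT$ has
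one element, the problem is state exclusion on $U$. If $\cT$ consists of all pairs in $U$, it is
multiple hypothesis testing on $U$.

\begin{lemma}\label{L-7.1}
Suppose that $\cT$ is of neither of these two kinds. Then there are $F\in\Delta$ and distinct
$a,b\notin F$ such that
\begin{align}\label{F-7.1}
\{a,b\}\in\Delta,\qquad F\cup\{a\}\notin\Delta,\qquad F\cup\{b\}\notin\Delta.
\end{align}
\end{lemma}

\begin{proof}
Assume that $|\cT|\ge2$ and that no triple $(F,a,b)$ satisfies \eqref{F-7.1}. We show that $\cT$
consists of all pairs in $U$.

Fix $A\in\cT$, and choose $B\in\cT\setminus\{A\}$ with $|A\cup B|$ minimal. Let
$a\in A\setminus B$, $b\in B\setminus A$ and $F:=(A\cup B)\setminus\{a,b\}$. The set $F$ does not
contain $A$, and by minimality it contains no other member of $\cT$. So $F\in\Delta$. Since
$F\cup\{a\}\supset A$ and $F\cup\{b\}\supset B$, our assumption forces $\{a,b\}\in\cT$.

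Now $\{a,b\}$ is also an admissible choice of $B$. Repeating the argument with it gives
$\{a',b\}\in\cT$ for every $a'\in A$. Taking $F=\{b\}$, we see that any two elements of $A$ form
an incompatible pair. Hence $|A|=2$.

Thus $\cT$ is the edge set of a graph on $U$ without isolated vertices. Taking $F$ to be a
singleton shows that any two neighbors of a vertex are adjacent, so each component is complete.
If $\{a,a'\}$ and $\{b,b'\}$ were edges in different components, then $F=\{a',b'\}$ would satisfy
\eqref{F-7.1}. So there is only one component.
\end{proof}

The phenomenon in the next lemma, and the use of the matrix geometric mean to exhibit it, are
due to Mosonyi, Szil\'agyi and Weiner \cite{MSW}. We give an explicit instance.

\begin{lemma}\label{L-7.2}
There are states $\rho,\sigma_+,\sigma_-$ on $\bC^4$ such that
$$
\limsup_{n\to\infty}-{1\over n}\log\min_{0\le T\le I}
\bigl\{\Tr\rho^{\otimes n}T+\Tr(\sigma_+^{\otimes n}+\sigma_-^{\otimes n})(I-T)\bigr\}
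<\min_\pm C(\rho,\sigma_\pm).
$$
\end{lemma}

\begin{proof}
Let $p:=\mathrm{diag}(1-\eps,\eps)$, $q:=\mathrm{diag}(\eps,1-\eps)$ and
$$
\rho:=p\otimes\begin{bmatrix}1&0\\0&0\end{bmatrix},\quad
\sigma_\pm:={q\over52}\otimes\begin{bmatrix}1&\pm1\\\pm1&7\end{bmatrix}^2,\quad
G:={q\over52}\otimes\begin{bmatrix}6/5&0\\0&30\end{bmatrix}.
$$
Evaluating the definition of $C$ at $s=1/2$ gives
\begin{align}\label{F-7.2}
C(\rho,\sigma_\pm)\ge-\log2-{1\over2}\log{\eps(1-\eps)\over52}.
\end{align}
A direct computation shows that $G\sigma_+^{-1}G=\sigma_-$, that is, $G$ is the geometric mean of
$\sigma_+$ and $\sigma_-$. The same identity holds for the tensor powers. Since
$X+YX^{-1}Y\ge2Y$ for $X>0$ and Hermitian $Y$, we have
$\sigma_+^{\otimes n}+\sigma_-^{\otimes n}\ge G^{\otimes n}$. Both $\rho$ and $G$ are diagonal,
so the minimum in the statement is at least
$$
\sum_{x\in\{1,2\}^n}\min\{p^{\otimes n}(x),\mu^nq^{\otimes n}(x)\},\qquad
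\mu:={6\over5\cdot52}.
$$
Define $t$ by $((1-\eps)/\eps)^{2t-1}=\mu$, so that $t\to1/2$ as $\eps\searrow0$. For sequences
in which the first symbol occurs $\lfloor tn\rfloor$ times, both entries of the minimum equal
$(\mu\eps(1-\eps))^{n/2}$ up to bounded factors. There are $e^{nH(t)+o(n)}$ such sequences, where
$H$ is the binary entropy. Hence the upper limit is at most
$-H(t)-{1\over2}\log(\mu\eps(1-\eps))$. The right-hand side of \eqref{F-7.2} exceeds this by
$H(t)-\log2+{1\over2}\log{6\over5}$, which is positive for small $\eps$.
\end{proof}

\begin{thm}\label{T-7.3}
The following conditions on a complex $\Delta$ with $[r]\notin\Delta$ are equivalent:
\begin{itemize}
\item[(i)] $E(\Delta)=h(\Delta)$ for all families of $r$ states in any finite dimension;
\item[(ii)] $\cT$ has one element, or $\cT$ consists of all pairs in $U$.
\end{itemize}
In particular, $E_L=h_L$ holds for all families of $r$ states if and only if $L=1$ or $L=r-1$.
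\end{thm}

\begin{proof}
(ii)$\implies$(i).\enspace
If $\cT=\{U\}$, then $E(\Delta)=e(U)$ by definition. The other case is \eqref{F-2.2}.

(i)$\implies$(ii).\enspace
Suppose that (ii) fails. Take $F,a,b$ from Lemma \ref{L-7.1} and $\rho,\sigma_\pm$ from Lemma
\ref{L-7.2}. Put $\rho_i:=\rho$ for $i\in F$, $\rho_a:=\sigma_+$ and $\rho_b:=\sigma_-$. To the
remaining indices assign mutually orthogonal pure states orthogonal to $\bC^4$.

An incompatible set either contains one of the remaining indices, in which case its exclusion
exponent is infinite, or meets both $F$ and $\{a,b\}$. Hence
$h(\Delta)\ge\min_\pm C(\rho,\sigma_\pm)$. Given a POVM $(M_S)_{S\in\Delta}$, put
$T:=\sum_{S\not\supset F}M_S$. A compatible set containing $F$ omits both $a$ and $b$. So the
error is at least
$$
\Tr\rho^{\otimes n}T+\Tr(\sigma_+^{\otimes n}+\sigma_-^{\otimes n})(I-T),
$$
and Lemma \ref{L-7.2} gives $E(\Delta)<h(\Delta)$.
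\end{proof}

\begin{remark}\label{R-7.4}\rm
The hypotheses in \cite{PL} are required to be distinct, and this can be arranged in the above
proof. Replace $\rho_i$ by $\rho_i\otimes\pi_i$, where the $\pi_i$ are distinct diagonal qubit
states with $e^{-\delta}I/2\le\pi_i\le e^\delta I/2$. Then $E(\Delta)$ and $h(\Delta)$ change by
at most $\delta$.
\end{remark}

\section{Closing remarks and problems}

We have shown that the classical reduction of decision problems to state exclusion is exact for
all quantum states in only two cases (Theorem \ref{T-7.3}). It always holds up to a factor linear
in the size of the largest compatible set (Theorem \ref{T-5.2}), and linear growth is necessary
(Theorem \ref{T-6.2}). All the bounds are independent of the dimension.

The two sides of Theorem \ref{T-6.2} differ by a factor $2$ when $r\le2L$, and by at most $4$ in
general. The exact value of $\gamma(L,r)$ is not determined here, apart from
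$\gamma(1,r)=\gamma(r-1,r)=1$. A first question is the value of
$\lim_{r\to\infty}\gamma(2,r)$. This limit exists because adding an orthogonal state does not
change $E_L$ or $h_L$, and it lies in $[1/4,1)$ by the results of Sections 5 and 7.

Our exponents are defined as lower limits. We have not proved that the limits exist, even for the
exclusion of three states, and we have not computed $e(A)$. Corollary \ref{C-3.5} places $e(A)$
between the radii needed to cover the states by two relative entropy balls and by one. In Theorem
\ref{T-3.4} the overlap of the two states $\tau$ and $\tau'$ is ignored, although for two
hypotheses some such information is needed to recover the Chernoff distance. It would be
interesting to refine that theorem in this direction.

\appendix

\section{Proof of Lemma \ref{L-3.1}}

Regard $\bM_d$ as a Hilbert space with the inner product $\<X,Y\>=\Tr X^*Y$. The
permutation-invariant operators on $\cH^{\otimes n}$ form the symmetric subspace of
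$\bM_d^{\otimes n}$. This subspace has dimension $d_n$ and is spanned by the operators
$Z^{\otimes n}$. By Schur's lemma, the projection onto it is
\begin{align}\label{F-A.1}
d_n\int|U^{\otimes n}\>\<U^{\otimes n}|\,dU.
\end{align}

(1)\enspace
The operator $|Y^{1/2}\>\<Y^{1/2}|$ is at most $\Tr Y$ times the projection \eqref{F-A.1}.
Identify $\bM_d$ with $\cH\otimes\overline\cH$ and take the partial trace over the second factors.
This gives $Y\le d_n(\Tr Y)\,\omega_n$, and the case $Y=I$ shows that $\omega_n$ is invertible.
By invariance of the measure, $\omega_n$ commutes with $V^{\otimes n}$ for every unitary $V$. By
analytic continuation it commutes with every $Z^{\otimes n}$, and hence with their span.

(2)\enspace
The existence of $X$ follows by polarization. Applying \eqref{F-A.1} to the permutation-invariant
operator $(X(\sigma^{1/2})^{\otimes n})^*$, we get
$$
\Tr\sigma^{\otimes n}X^*X=d_n\int|f(\sigma^{1/2}U)|^2\,dU,
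$$
which proves the second inequality. For the first, note that the permutation-invariant operators
form a unital $C^*$-algebra. Hence $\|X\|$ is the maximum of $|\<Y,XY'\>|$ over
permutation-invariant $Y,Y'$ with $\|Y\|_2=\|Y'\|_2=1$. By \eqref{F-A.1},
$$
\<Y,XY'\>=d_n^2\iint\<Y,V^{\otimes n}\>\,f(UV^*)\,\<U^{\otimes n},Y'\>\,dU\,dV.
$$
Here $\|UV^*\|_1\le1$. The Schwarz inequality and \eqref{F-A.1} give
$\int|\<Y,V^{\otimes n}\>|\,dV\le d_n^{-1/2}$, and likewise for $Y'$. The first inequality
follows.\qed

\end{document}
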